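\documentclass[]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\val}{\operatorname{val}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}

\title{Deterministic explorable heap selection\\ in constant space and nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In explorable heap selection, an agent walks along the edges of an infinite binary heap and has to find its $n$th smallest value. Karp, Saks and Wigderson (FOCS '86) introduced the problem to ask how fast branch-and-bound can be when memory is scarce. Their deterministic algorithm takes $n\cdot\exp(O(\sqrt{\log n}))$ time and $O(\log(n)^{2.5})$ space. Borst, Dadush, Huiberts and Kashaev reached $O(n\log(n)^3)$ time in $O(\log n)$ space, using randomization against an oblivious adversary.

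We show that nearly linear time requires neither randomness nor a growing number of memory words. We give a deterministic algorithm that runs in $n\log(n)^{O(1)}$ time and $O(1)$ space. We also give a deterministic algorithm that runs in $O(n\log n)$ time and $O(\log n)$ space, which is within a factor $O(\log\log n)$ of the known lower bound for that amount of space.
\end{abstract}

\section{Introduction}

Best-first search inspects few nodes of a search tree, but it has to remember all of them. Depth-first search remembers almost nothing, but it can spend an arbitrarily long time in irrelevant parts of the tree. Karp, Saks and Wigderson~\cite{KSW86} asked how closely one algorithm can approach both the speed of the former and the memory of the latter.

Their model is now called \emph{explorable heap selection}~\cite{BDHK}. An agent starts at the root of an infinite binary tree whose values increase away from the root. It sees a value only while standing at the corresponding node, and it pays one unit of time for every edge it crosses. Its task is to report the $n$th smallest value. Space is counted in words, where a word holds one value or $O(\log n)$ bits.

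We show that both goals can be met up to a polylogarithmic factor in time. Our main algorithm is deterministic, stores a constant number of words, as depth-first search does, and takes $n\log(n)^{O(1)}$ time. Our second algorithm uses $O(\log n)$ words and lowers the overhead to a single logarithm.

\begin{center}
\begin{tabular}{llll}
\hline
 & Type & Time & Space\\
\hline
\cite{KSW86} & deterministic & $n\cdot\exp(O(\sqrt{\log n}))$ & $O(\log(n)^{2.5})$\\
\cite{KSW86} & randomized & $n\cdot\exp(O(\sqrt{\log n}))$ & $O(\sqrt{\log n})$\\
\cite{BDHK} & randomized, oblivious adversary & $O(n\log(n)^3)$ & $O(\log n)$\\
Theorem~\ref{thm:const} & deterministic & $n\log(n)^{O(1)}$ & $O(1)$\\
Theorem~\ref{thm:log} & deterministic & $O(n\log n)$ & $O(\log n)$\\
\hline
\end{tabular}
\end{center}

Both algorithms use the values only in comparisons. Since they are deterministic, their bounds also hold when an adversary chooses the values adaptively. Borst, Dadush, Huiberts and Kashaev~\cite{BDHK} proved that a comparison-based algorithm with $s$ words needs $\Omega(n\log_{s+1}n)$ time, even if it is randomized. Linear time is therefore impossible in constant space, and Theorem~\ref{thm:log} is within a factor $O(\log\log n)$ of optimal among algorithms with polylogarithmic space. The exponent in Theorem~\ref{thm:const} is large, and we have not tried to reduce it. We do not know whether $O(n\log n)$ time and $O(1)$ space can be achieved together deterministically.

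\paragraph{Motivation}
The relaxation values in a branch-and-bound tree form a heap. If $N$ nodes have a value at most the optimum, then running a selection algorithm with $n=1,2,4,\ldots$ finds the optimum before $n$ reaches $2N$~\cite{KSW86,BDHK}. In this model our results give node selection rules that make $N\log(N)^{O(1)}$ moves with a constant number of stored bounds and counters, or $O(N\log N)$ moves with $O(\log N)$ of them. Every move is between a parent and a child. As argued in~\cite{BDHK}, such locality matters to solvers even when memory is plentiful, because it allows warm starts.

\paragraph{Related work}
With random access and linear space, Frederickson~\cite{Fre93} selects from a heap in $O(n)$ time. Pietracaprina, Pucci, Silvestri and Vandin~\cite{PPSV15} give a randomized parallel branch-and-bound algorithm with constant space per processor. Its time bound contains the height of the explored tree as a factor, and this height can be $\Theta(n)$.

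The same tension between time and memory occurs in heuristic search. Iterative deepening~\cite{Korf85} can take quadratic time. The method of Helmert et al.~\cite{HLLOS19} avoids this by searching numerically for a cost threshold, so that its overhead depends on the magnitude of the costs.

Heap selection is also related to selection from a read-only list, studied by Munro and Paterson~\cite{MP80}. Munro and Raman~\cite{MR96} solve that problem deterministically with $O(1)$ words in $O(n^{1+\varepsilon})$ time, for every fixed $\varepsilon>0$. We need a nearly linear bound under sequential access and prove one in Lemma~\ref{lem:tape}. The last step of Theorem~\ref{thm:log} uses the quantile summary of Greenwald and Khanna~\cite{GK01}.

We take several ideas from earlier work. As in~\cite{KSW86,BDHK}, recursive calls propose thresholds, and truncated depth-first searches test them. Recomputing a state instead of storing it is a classical way to save space; see for instance~\cite{Ben89}. Our landmarks play a role similar to that of synchronizing positions in strings~\cite{KK19}, and they are defined with the index arithmetic of Fenwick trees~\cite{Fen94}.

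\paragraph{Outline}
Section~\ref{sec:problem} fixes the model and the notation. Section~\ref{sec:const} presents and analyzes the constant-space algorithm. Section~\ref{sec:log} presents the $O(n\log n)$ algorithm and depends only on Section~\ref{sec:problem}.

\section{The explorable heap selection problem}\label{sec:problem}

The input is an infinite complete binary tree. Each node $v$ has a real value $\val(v)$. All values are distinct, and each child has a larger value than its parent. In one unit of time the agent moves to the left child, the right child or the parent of its current node, and it knows which edge it has crossed. As in~\cite{BDHK}, its position is not charged to its memory, and running time means the number of moves. The bound of Theorem~\ref{thm:const} also covers all local computation. We write $T^{(v)}$ for the subtree rooted at $v$, and we assume throughout that $n$ is sufficiently large. Logarithms have base $2$.

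It is convenient to pad the input by placing a path of \emph{dummy} nodes above the root. The left child of a dummy node is the next dummy node, or the original root. Its right child is a leaf of value $\infty$. The dummy values increase along the path and are smaller than all original values. The agent simulates the padding with one counter, and it keeps its depth in the padded tree in another.

We use the following notation.
\begin{itemize}
\item Every edge gives two \emph{steps}, one down and one up. The \emph{key} of a step is the value of the upper endpoint of its edge. Each key thus belongs to four steps, and a step can be stored as its key and two bits.
\item Steps are ordered as in a depth-first traversal. Within $T^{(v)}$, the step down to the left child comes first, then the steps inside that child's subtree, then the step back up, and then the same for the right child.
\item For a threshold $x$, the \emph{$x$-tour} consists of the steps with key at most $x$, in this order. It may be infinite. Even so, the agent can move from a step of the $x$-tour to the next or the previous one in $O(1)$ time and space, by turning back at nodes of value greater than $x$.
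\item An \emph{interval} $I=[s,t)$ consists of all steps from $s$ up to but excluding $t$. Its \emph{endpoints} are $s$ and $t$. We write $N(I,x)$ for the number of steps of $I$ on the $x$-tour, and $\key(I,r)$ for the $r$th smallest key in $I$, counted with multiplicity. Thus $r\le N(I,\key(I,r))\le r+3$.
\end{itemize}

Suppose that the endpoints of $I$ are stored and lie on the $x$-tour, and that the agent is at a step of $I$ on that tour. It can then decide whether $N(I,x)\le m$ in $O(m)$ time. It walks at most $m$ steps in each direction and retraces them.

If moreover $N(I,x)$ is finite, the remaining steps of $I$ are exactly those inside the subtrees $T^{(v)}$ at whose roots this walk turns back. One scan therefore finds the smallest key of $I$ above $x$, if there is one. Raising $x$ to this key increases $N(I,x)$ by four.

\section{A constant-space algorithm}\label{sec:const}

\begin{theorem}\label{thm:const}
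There is a deterministic algorithm that solves explorable heap selection in $n\log(n)^{O(1)}$ time and $O(1)$ space.
\end{theorem}

The algorithm is recursive. A call owns an interval of the tour and has to raise a threshold until the interval has gained a prescribed number of steps. It cuts the interval into $\Theta(\log n)$ parts and asks the part that contains the next key for a somewhat larger threshold. If this threshold brings too many steps into the whole interval, the call keeps as much of it as it can, and that part is never asked again. Each request is tiny compared to the size of the part. This is why the lost work does not multiply from one level to the next.

The recursion has depth $O(\log n/\log\log n)$, so a suspended call can keep only $O(\log\log n)$ bits. It cannot keep a key or even an exact counter. Instead, it rebuilds its state when the subcall returns. The subcall hands back a key whose rank is a round number, which we call an \emph{anchor}. The anchor defines a tour, and on that tour the endpoints of the caller's interval are \emph{landmarks}, which have very short descriptions.

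We fix the parameters
\[
L=2\lceil\log n\rceil,\qquad b=\text{the power of two in }[L,2L),\qquad m_q=(L^4+5Lq)\,b^q .
\]
Let $Q$ be the least integer with $b^Q\ge 4n$. Then $Q=O(\log n/\log L)$, $Q\le L$ and $b^Q\le 8Ln$. For $0\le q\le Q$ we have $m_q\le 2L^4b^q$. We use $m_Q/4+1$ dummy nodes. We will see that the agent always stays at depth less than $2^L$.

\subsection{Subroutines}

\paragraph{Selection on a tape}
The first subroutine computes $\key(I,r)$ when $r\le N(I,\theta)$ and the agent can scan $I$ on the $\theta$-tour. It treats this part of the tour as a tape.

\begin{lemma}\label{lem:tape}
Consider a read-only tape of $m\le 2^L$ keys with one head that moves one cell at a time. The key of any given rank can be found deterministically in $mL^{O(1)}$ time and $O(1)$ space.
\end{lemma}

\begin{proof}
Break ties by position. We store a lower and an upper bound on the answer and call the keys between them \emph{active}. Put $\delta=1/(4L^2)$. We describe a round that finds the answer or deactivates a fraction $\delta/4$ of the active keys. Then $O(L^3)$ rounds suffice.

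Pad the tape with inactive cells to length $L^h\le Lm$, where $h=O(L/\log L)$ and $h\le L/2$. A \emph{block} of height $i$ is an aligned run of $L^i$ cells. For $i\ge1$ it consists of $L$ subblocks. Let $w(B)$ be the number of active keys in a block $B$. An active key $y$ of $B$ is \emph{low} in $B$ if at most $\lceil w(B)/2\rceil$ active keys of $B$ are $\le y$. Otherwise it is \emph{high}. If $y$ is low, let $\lo_B(y)$ count the active keys of $B$ that are $\le y$, and let $\hi_B(y)=0$. If $y$ is high, let $\hi_B(y)$ count those that are $\ge y$, and let $\lo_B(y)=0$.

Every block with $w(B)>0$ has two \emph{representatives} $\alpha_B$ and $\omega_B$. For a single cell, both are its key. For a larger block, the candidates are the representatives of its subblocks. Round $\lo_B$ and $\hi_B$ down to multiples of $\delta w(B)/(4L)$. Then $\alpha_B$ is the first candidate with the largest rounded $\lo_B$, and $\omega_B$ is the first with the largest rounded $\hi_B$. We claim that at height $i$,
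\begin{equation}\label{eq:rep}
\lo_B(\alpha_B)+\hi_B(\omega_B)\ge\delta\,(1-i/L)\,w(B).
\end{equation}

This is clear for $i=0$. For $i\ge1$, rounding loses at most $\delta w(B)/(2L)$. So it suffices to show that, over all candidates,
\begin{equation}\label{eq:cand}
\max\lo_B+\max\hi_B\ \ge\ \delta\Big(1-\frac{i-1}{L}-\frac1{2L}\Big)w(B).
\end{equation}
Call a subblock $C$ \emph{large} if $w(C)\ge w(B)/(2L^2)$. The large subblocks together hold at least $(1-\frac1{2L})w(B)$ active keys. If a representative $y$ of a large $C$ is low in $C$ and high in $B$, then $\hi_B(y)\ge w(C)/2\ge\delta w(B)$. If it is high in $C$ and low in $B$, then likewise $\lo_B(y)\ge\delta w(B)$. Either case gives \eqref{eq:cand}.

Otherwise, every representative of a large subblock has the same type in $B$ as in its subblock. Taking the largest low one and the smallest high one, we get $\max\lo_B\ge\sum_C\lo_C(\alpha_C)$ and $\max\hi_B\ge\sum_C\hi_C(\omega_C)$, with sums over large $C$. The induction hypothesis now gives \eqref{eq:cand}.

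By \eqref{eq:rep}, one of the two representatives of the whole tape has at least a fraction $\delta/4$ of the active keys on each side, counting itself. Computing its rank and updating the bounds completes the round.

It remains to compute the representatives. The procedure for a block $B$ \emph{emits} $\alpha_B$ and then $\omega_B$. It pauses at each emission until its caller has processed the key. It first runs the procedure of every subblock. For each key emitted to it, it scans $B$, computes the two rounded scores, puts the head back and forgets the key. It remembers only the best two scores so far and which emissions achieved them. It then runs the two winning subblocks again and passes the winning keys on to its own caller.

The state of each running procedure consists of $O(\log L)$ bits, so the stack has $O(L)$ bits. The stack determines the addresses of the current blocks. Only one key is being passed on or scored at any moment, and the two keys emitted at the top are stored. This takes $O(1)$ words in total. The time at height $i$ satisfies $t_i\le(L+2)t_{i-1}+L^{i+O(1)}$. Since $(1+2/L)^h=O(1)$, a round takes $mL^{O(1)}$ time.
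\end{proof}

\paragraph{Landmarks}
Let $v$ be a node of depth $d\ge1$, and let $2^\nu$ be the largest power of two dividing $d$. We write $v^*$ for the ancestor of $v$ at depth $d-2^\nu$. For an integer $\Delta\ge1$, a step of the $x$-tour is an \emph{$(x,\Delta)$-landmark} in each of the following cases.
\begin{itemize}
\item It goes down into a node $v$, the next $\Delta$ steps of the $x$-tour lie inside $T^{(v)}$, and the previous $\Delta$ steps exist and lie inside $T^{(v^*)}$.
\item It goes up out of a node $v$, the previous $\Delta$ steps lie inside $T^{(v)}$, and the next $\Delta$ steps exist and lie inside $T^{(v^*)}$.
\item It is the first or the last step of the whole tour.
\end{itemize}
This can be tested in $O(\Delta)$ time with the depth counter. Raising $x$ only adds steps to the tour, so \emph{a landmark remains a landmark when $x$ increases or $\Delta$ decreases}.

\begin{lemma}\label{lem:landmark}
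Suppose that the $x$-tour has at least $\Delta$ steps and that the agent is at one of them, $p$. In a region of depth less than $2^L$, the following tasks take $\Delta L^{O(1)}$ time and $O(1)$ space.
\begin{enumerate}
\item[(a)] Every $(x,\Delta)$-landmark within $8L^4\Delta$ steps of $p$ on the $x$-tour can be encoded in $O(\log L)$ bits, and can be found again from $p$, $x$, $\Delta$ and its code.
\item[(b)] There is an $(x,\Delta)$-landmark within $2L\Delta$ steps of $p$, and one can be found by a rule that depends only on $p$, $x$ and $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first and the last step get special codes. By symmetry, consider a landmark $t$ that goes down into a node $v$, with $d$ and $\nu$ as above. Among the steps whose offset from $p$ is a multiple of $\Delta$, one step $t^-$ is among the $\Delta$ steps before $t$, and one step $t^+$ is among the $\Delta$ steps after $t$. The code consists of these two offsets divided by $\Delta$, the number $\nu$, and the direction of $t$.

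The walk from $t^-$ to $t^+$ stays in $T^{(v^*)}$ and visits the parent of $v$. Its minimum depth $d_0$ therefore satisfies $d-2^\nu\le d_0<d$. So $d$ is the least multiple of $2^\nu$ above $d_0$, and $t$ is the last step of this walk that goes down to depth $d$. This is the decoding procedure. To encode, try all $L^{O(1)}$ codes.

(b) Call a node \emph{heavy} if at least $\Delta$ steps of the $x$-tour lie inside its subtree. Let $w$ be the lowest heavy node on the path from the root to the lower endpoint of $p$. Either $w$ is that endpoint, or its child on this path is not heavy. In both cases $p$ is within $\Delta+2$ steps of the entry into $w$ or of the exit from $w$. Here the entry and exit of the root mean the first and the last step. By symmetry, assume that $p$ is close to the entry.

If the entry into a heavy node $w$ is not a landmark, then fewer than $\Delta$ steps inside $T^{(w^*)}$ precede it. The entry into the heavy node $w^*$ is then at most $\Delta$ steps earlier. Passing from $w$ to $w^*$ clears one bit of the depth, so we reach a landmark after at most $L$ repetitions. Its distance from $p$ is at most $(L+1)\Delta+2\le2L\Delta$. To find such a landmark, decode all codes in a fixed order and test the results.
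\end{proof}

\paragraph{The procedure Split}
The input is a level $q\ge1$, an interval $F$ and a threshold $\theta$. The endpoints of $F$ lie on the $\theta$-tour, and $m_q\le N(F,\theta)\le4m_q$. Put
\[
E_q=m_q/b=m_{q-1}+5Lb^{q-1},\qquad j=\lfloor N(F,\theta)/E_q\rfloor,\qquad \pi=\key(F,jE_q).
\]
We call $j$ the \emph{epoch}. Note that $b\le j\le4b$ and $\pi\le\theta$.

Number the steps of $F$ on the $\pi$-tour from zero. For $i=1,\ldots,j-1$, apply Lemma~\ref{lem:landmark}(b) at step number $iE_q$ to obtain a $(\pi,b^{q-1})$-landmark. Since $4Lb^{q-1}<E_q$, these landmarks lie in $F$ and appear in order. They cut $F$ into $j$ intervals, its \emph{parts}. The parts depend on $\theta$ only through the epoch. They can be listed one at a time in $b^qL^{O(1)}$ time and $O(1)$ space.

For every part $H$, the number $N(H,\pi)$ differs from $E_q$ by at most $4Lb^{q-1}+3\le5Lb^{q-1}$. Also $N(F,\theta)-N(F,\pi)<E_q$. Hence
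\begin{equation}\label{eq:parts}
m_{q-1}\le N(H,\pi)\le m_{q-1}+10Lb^{q-1}
\qquad\text{and}\qquad
N(H,\theta)\le 2m_{q-1}+15Lb^{q-1}\le3m_{q-1}.
\end{equation}

\subsection{The main algorithm}

Algorithm~\ref{alg:advance} is written as an ordinary recursive procedure. Section~\ref{sec:space} shows how to execute it without storing the local variables of suspended calls.

A call $\textsc{Advance}(q,F,\theta,G)$ is \emph{valid} if
\begin{itemize}
\item the endpoints of $F$ are $(\theta,b^q)$-landmarks;
\item $F$ contains all steps inside some subtree of the original heap;
\item $m_q\le N(F,\theta)\le3m_q$; and
\item $G$ is a power of two with $1\le G\le b^q$.
\end{itemize}
The call is \emph{full} if $G=b^q$. The number $\rho$ computed on line~\ref{ln:target} is its \emph{target}. A key $x\le\theta$ is an \emph{anchor} for the call if
\begin{equation}\label{eq:anchor}
\text{the endpoints of $F$ are $(x,b^q)$-landmarks}\qquad\text{and}\qquad \rho-N(F,x)\le8L^4G .
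\end{equation}

\begin{algorithm}[ht]
\caption{The \textsc{Advance} procedure}\label{alg:advance}
\begin{algorithmic}[1]
\Procedure{Advance}{$q,F,\theta,G$}
\State $\rho\gets G\cdot(\lfloor N(F,\theta)/G\rfloor+2)$ \label{ln:target}
\While{$N(F,\theta)<\rho$}
  \State $\theta\gets$ the smallest key of $F$ greater than $\theta$ \label{ln:next}
  \If{$q\ge1$ and $N(F,\theta)<\rho$}
    \State $H\gets$ the part in $\textsc{Split}(q,F,\theta)$ that contains the first step with key $\theta$ \label{ln:split}
    \State $g\gets$ the largest power of two $g\le b^{q-1}$ such that \label{ln:g}
    \Statex \hspace{2.7cm} $x=\key\big(H,\;g\lfloor N(H,\theta)/g\rfloor\big)$ is an anchor
    \State $\tau\gets\textsc{Advance}(q-1,H,\theta,g)$ \label{ln:rec}
    \State $\theta\gets$ the largest key $y\le\tau$ of $H$ with $N(F,y)\le4m_q$ \label{ln:accept}
  \EndIf
\EndWhile
\State \Return $\theta$
\EndProcedure
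\end{algorithmic}
\end{algorithm}

The subcall on line~\ref{ln:rec} is \emph{accepted} if line~\ref{ln:accept} sets $\theta=\tau$. Otherwise it is \emph{rejected}.

Let $F_0$ be the interval whose endpoints are the first and the last step of the whole tour, and let $\theta_0$ be the value of the lowest node of the dummy path. The procedure $\textsc{Select}(n)$ computes
\[
\theta=\textsc{Advance}(Q,F_0,\theta_0,b^Q).
\]
It then applies Lemma~\ref{lem:tape} to the $\theta$-tour to find the $n$th smallest original value.

\subsection{Proof of correctness}

\begin{lemma}\label{lem:correct}
All calls made by $\textsc{Select}(n)$ are valid and terminate. During a call, $\theta$ never decreases and $N(F,\theta)\le4m_q$. The call returns a key of $F$ with $N(F,\theta)\ge\rho$. The output of $\textsc{Select}(n)$ is correct.
\end{lemma}

\begin{proof}
The first call is valid because $N(F_0,\theta_0)=m_Q+3$. We prove the claims about a valid call by induction on $q$. At its start,
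\begin{equation}\label{eq:target}
N(F,\theta)+G<\rho\le N(F,\theta)+2G\le4m_q-4 .
\end{equation}
Line~\ref{ln:next} is well defined because $F$ contains infinitely many steps. It adds four steps, so it preserves $N(F,\theta)\le4m_q$.

For $g=1$, line~\ref{ln:g} considers $x=\theta$, which is an anchor by \eqref{eq:target}. So $g$ exists. The endpoints of $H$ are $(\theta,b^{q-1})$-landmarks, since landmarks persist. The part $H$ contains the subtree of the left child of the node with value $\theta$. Together with \eqref{eq:parts}, this shows that the subcall is valid.

The old value of $\theta$ is a candidate on line~\ref{ln:accept}, so that line does not decrease $\theta$. Every iteration thus increases $N(F,\theta)$, and the loop ends.

The first call has target $m_Q+2b^Q$. So at least $(2b^Q-3)/4\ge n$ original values are at most its output, and the final selection is correct.
\end{proof}

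A call at level $q$ moves only $O(m_q)$ edges away from the endpoints of its interval, apart from its subcalls. All depths are therefore $O(\sum_q m_q)=O(L^5n)<2^L$, as promised.

\subsection{Running time analysis}

We group the calls into \emph{frames}. The interval $F_0$ is the only frame of level $Q$. If a frame $F$ of level $q$ is split in epoch $j$, then the $j$ parts are frames of level $q-1$ with \emph{parent} $F$. Splitting $F$ again in the same epoch yields the same frames, even during a later call on $F$. Frames with different parents or epochs count as different, even if they coincide as intervals.

\begin{lemma}\label{lem:monotone}
Over the whole sequence of calls on a frame, its threshold never decreases. All calls on a frame, except possibly the last, are accepted.
\end{lemma}

\begin{proof}
The frame $F_0$ has a single call. Suppose that the claim holds for a frame $F$ of level $q$, and let $H$ have parent $F$.

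If a call on $H$ is rejected, then after line~\ref{ln:accept} every key $y>\theta$ of $H$ has $N(F,y)>4m_q$. To call $H$ again, the parent would have to reach such a key on line~\ref{ln:next}, contradicting Lemma~\ref{lem:correct}. If the call is accepted, the parent adopts its output. All later calls on $H$ then start from a threshold at least as large.
\end{proof}

The need for an anchor can force a subcall to be much smaller than a full one. The next lemma shows that this happens rarely.

\begin{lemma}\label{lem:nonfull}
Each frame receives $O(L)$ calls that are not full.
\end{lemma}

\begin{proof}
We assign a threshold $\beta$ to each frame, for the analysis only. Let $\beta(F_0)=\theta_0$. If $H$ is a part of $F$ obtained from the threshold $\pi$ in \textsc{Split}, let $\beta(H)=\max(\beta(F),\pi)$. By induction, the endpoints of a frame $F$ of level $q$ are $(\beta(F),b^q)$-landmarks, and $\beta(F)\le\theta$ throughout all calls on $F$.

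Consider a call on a frame $H$ with parent $F$, starting from the threshold $\theta$. Its \emph{reserve} is the number of steps of $H$ with key in $[\beta(F),\theta]$. The reserve is at least one, because $\theta$ is a key of $H$. We claim that every call is either full or has a last argument greater than half its reserve.

The first call is full. Suppose that the claim holds for a call $\textsc{Advance}(q,F,\theta_{\mathrm{in}},G)$. We show that, during this call, every key $x$ with $\beta(F)\le x\le\theta$ is an anchor. The landmark condition holds because $x\ge\beta(F)$. If the call is full, then $\rho\le4m_q\le8L^4G$. Otherwise its reserve is less than $2G$. Since $x$ is at least the value of $\beta$ at the parent of $F$, we then have
\[
N(F,x)>N(F,\theta_{\mathrm{in}})-2G\ge\rho-4G .
\]
In both cases \eqref{eq:anchor} holds.

Now consider a subcall on $H$ with reserve $r$. For every power of two $g\le r$, the rank $g\lfloor N(H,\theta)/g\rfloor$ exceeds $N(H,\theta)-r$. The key of this rank lies in $[\beta(F),\theta]$, so it is an anchor. Hence line~\ref{ln:g} chooses $g=b^{q-1}$ or $g>r/2$. This proves the claim.

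By \eqref{eq:target} and Lemma~\ref{lem:monotone}, the reserve grows by more than $g$ from one call on $H$ to the next. After a call that is not full, it therefore grows by a factor of at least $3/2$. It never exceeds $3m_{q-1}<2^L$, which gives the lemma.
\end{proof}

The \emph{excess} $e(F)$ of a frame $F$ of level $q$ is the target of its last call minus $m_q$. It is zero if $F$ is never called. By Lemma~\ref{lem:monotone}, the last target is also the largest. We count the calls by bounding the number of frames and their total excess in terms of each other.

\begin{lemma}\label{lem:count}
The number of calls at level $q$ is $O(L^2b^{Q-q})$.
\end{lemma}

\begin{proof}
Let $e_q$ be the total excess of the frames of level $q$, and let $\phi_q$ be $b^q$ times their number.

Fix a frame $F$ of level $q\ge1$. It is split only when $N(F,\theta)<m_q+e(F)$, so its epochs satisfy $b\le j\le b+e(F)/E_q$. Epoch $b$ has $b$ parts and each later epoch has at most $4b$. Hence $F$ is the parent of at most $b+4b\,e(F)/E_q$ frames. Using $E_q\ge L^4b^{q-1}$ and $b\le2L$, we obtain
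\begin{equation}\label{eq:phi}
\phi_{q-1}\le\phi_q+8e_q/L^3 .
\end{equation}

Next fix an epoch $j$ in which $F$ is split. Let $\pi$ be its threshold in \textsc{Split}, and let $\theta_j$ be the last threshold at which $F$ is split in this epoch. By \eqref{eq:target} and \eqref{eq:parts}, each part $H$ satisfies
\[
e(H)\le N(H,\theta_j)+2b^{q-1}-m_{q-1}\le N(H,\theta_j)-N(H,\pi)+11Lb^{q-1}.
\]
The differences $N(H,\theta_j)-N(H,\pi)$ sum over the parts to at most $N(F,\theta_j)-jE_q$. This quantity is less than $E_q$ for every epoch. For the last epoch it is also at most $e(F)-(j-b)E_q$. Its sum over the epochs of $F$ is therefore at most $e(F)$, and we obtain
\begin{equation}\label{eq:e}
e_{q-1}\le e_q+11L\,\phi_{q-1}.
\end{equation}

Put $z_q=e_q+L^2\phi_q$. By \eqref{eq:e} and \eqref{eq:phi},
\[
z_{q-1}\le e_q+\Big(1+\frac{11}{L}\Big)\Big(L^2\phi_q+\frac{8e_q}{L}\Big)\le\Big(1+\frac{11}{L}\Big)\Big(1+\frac8L\Big)z_q .
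\]
Since $Q\le L$ and $z_Q=(2+L^2)b^Q$, we have $z_q=O(L^2b^Q)$ for all $q$.

By \eqref{eq:target} and Lemma~\ref{lem:monotone}, a frame $F$ of level $q$ receives at most $e(F)/b^q$ full calls. With Lemma~\ref{lem:nonfull}, the number of calls at level $q$ is at most $(e_q+O(L)\phi_q)/b^q=O(z_q/b^q)$.
\end{proof}

An iteration at level $q$, without its subcall, consists of $L^{O(1)}$ scans, tape selections and landmark operations on $O(m_q)$ steps. For line~\ref{ln:accept}, this is shown in the next subsection. The iteration thus takes $b^qL^{O(1)}$ time. Every iteration of a call, except possibly the last, makes a subcall. At level $0$ there is only one iteration. By Lemma~\ref{lem:count}, the total time is
\begin{equation}\label{eq:time}
\sum_{q=0}^{Q}O(L^2b^{Q-q})\cdot b^{q+1}L^{O(1)}=nL^{O(1)}.
\end{equation}
The final selection scans $O(m_Q)=nL^{O(1)}$ steps and obeys the same bound.

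\subsection{Space complexity analysis}\label{sec:space}

The running call holds its variables in $O(1)$ words, and its subroutines use $O(1)$ more. All calls share these words. It remains to explain how a call survives line~\ref{ln:rec}.

\begin{lemma}\label{lem:resume}
A call at level $q$ can be suspended on line~\ref{ln:rec} while keeping only $O(\log L)$ bits. Suspending it, resuming it and executing line~\ref{ln:accept} take $b^qL^{O(1)}$ time and $O(1)$ shared words.
\end{lemma}

\begin{proof}
Let $x$ be the anchor chosen on line~\ref{ln:g}, and let $p$ be the first step of $H$ with key $x$. The endpoints of $F$ are $(x,b^q)$-landmarks. On the $x$-tour they are within $N(F,x)\le8L^4b^q$ steps of $p$. The call pushes the following onto a stack:
\begin{itemize}
\item the codes of the two endpoints of $F$ relative to $p$, from Lemma~\ref{lem:landmark}(a);
\item the integer $\log G$;
\item the integer $k=\rho/G-\lfloor N(F,x)/G\rfloor$, which lies between $0$ and $8L^4+1$ by \eqref{eq:anchor}.
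\end{itemize}
These take $O(\log L)$ bits. It then overwrites its variables with the arguments of the subcall.

When the subcall ends, the shared words contain $q-1$, $H$, $g$, the output $\tau$ and the subcall's target $\rho'$. The agent can scan $H$ on the $\tau$-tour, where $H$ has at most $4m_{q-1}$ steps. Comparing lines~\ref{ln:target} and~\ref{ln:g} shows that
\[
x=\key(H,\rho'-2g).
\]
So the agent recovers $x$ by Lemma~\ref{lem:tape} and walks to $p$. It decodes the endpoints of $F$, counts $N(F,x)$, and recovers $G$ and $\rho=G(k+\lfloor N(F,x)/G\rfloor)$.

The old threshold $\theta$ is lost, but line~\ref{ln:accept} does not use it. That line is executed by binary search on the ranks of the keys of $H$ in $[x,\tau]$. Each of the $O(L)$ candidates $y$ is fetched with Lemma~\ref{lem:tape}. Since $y\ge x$, both $p$ and the endpoints of $F$ lie on the $y$-tour. The agent can therefore decide whether $N(F,y)\le4m_q$ in $O(m_q)$ time, starting and ending at $p$. At the end, $p$ is a step of $F$ on the tour of the new threshold, and the call continues from there.
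\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Correctness is Lemma~\ref{lem:correct}. By Lemma~\ref{lem:resume}, the time bound \eqref{eq:time} also covers suspending and resuming calls. The stack holds $O(Q\log L)=O(\log n)$ bits, which fit in $O(1)$ words.
\end{proof}

\section{A faster algorithm in logarithmic space}\label{sec:log}

When every level of the recursion may keep its own keys, a much simpler procedure suffices.

\begin{theorem}\label{thm:log}
There is a deterministic algorithm that solves explorable heap selection in $O(n\log n)$ time and $O(\log n)$ space.
\end{theorem}

For a step $a$ of the $\theta$-tour, let $a\oplus_\theta d$ be the step $d$ places later on that tour. The procedure $\textsc{Raise}(q,\theta,U,a)$ takes thresholds $\theta\le U$ and such a step $a$. Its \emph{window} is
\[
W=[\,a,\ a\oplus_\theta 8\cdot2^q\,).
\]
A threshold $x\ge\theta$ \emph{fits} the window if $N(W,x)\le10\cdot2^q$.

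A call makes $2^q$ units of progress, of two kinds. It can raise $\theta$, which adds steps to the window. It can also move $a$ forward, past a region that has few steps with key at most $U$. Normally the progress of two subcalls simply adds up. In the two exceptional cases, the test that detects the exception supplies all the required progress by itself.

\begin{algorithm}[ht]
\caption{The \textsc{Raise} procedure}\label{alg:raise}
\begin{algorithmic}[1]
\Procedure{Raise}{$q,\theta,U,a$}
\If{$q=0$}
  \State \textbf{if} $a$ goes down into a node $v$ with $\theta<\val(v)<U$ \textbf{then} $U\gets\val(v)$
  \State \Return $(\theta,\,U,\,a\oplus_\theta1)$
\EndIf
\State $(\theta_0,U_0,a_0)\gets(\theta,U,a)$
\For{$i=1,2$}
  \State $(\theta_i,U_i,a_i)\gets\textsc{Raise}(q-1,\theta_{i-1},U_{i-1},a_{i-1})$
  \State \textbf{if} $\theta_i$ does not fit $W$ \textbf{then return} $(\theta,\,\theta_i,\,a\oplus_\theta2^q)$ \label{ln:fail}
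\EndFor
\State \textbf{if} $U_2\ne U$ and $U_2$ fits $W$ \textbf{then return} $(U_2,\,U,\,a)$ \label{ln:lucky}
\State \Return $(\theta_2,U_2,a_2)$ \label{ln:normal}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:raise}
Let $(\theta',U',a')$ be the output of $\textsc{Raise}(q,\theta,U,a)$, and let $P=[a,a')$. Then:
\begin{enumerate}
\item[(i)] $\theta\le\theta'\le U'\le U$, the threshold $\theta'$ fits $W$, the step $a'$ lies on the $\theta'$-tour at or after $a$, and $N(P,\theta)\le2^q$;
\item[(ii)] $U'=U$, or $U'$ does not fit $W$;
\item[(iii)] $N(W,\theta')-N(W,\theta)+N(P,\theta')\ge2^q$;
\item[(iv)] $N(P,U')-N(P,\theta')\le20\cdot2^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $q$. For $q=0$, (i) and (iii) are immediate. If $U$ changes, the four steps with key $\val(v)$ give $N(W,U')\ge12$, which proves (ii). The interval $P$ consists of $a$ and possibly the steps inside one subtree, whose root has value at least $U'$. This proves (iv).

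Let $q\ge1$, let $W_i$ be the window of subcall $i$, and let $P_i=[a_{i-1},a_i)$. We have $N(P_i,\theta)\le2^{q-1}$ and $N(W_i,\theta)\le4\cdot2^q$, so $W_i\subseteq W$. Property (i) follows directly for each of the three return statements. We check the other properties in turn.

\emph{Line~\ref{ln:fail}.} Here (ii) holds by the test, and (iii) holds because $N(P,\theta)=2^q$. If $i=1$, then $P\subseteq W_1$, so $N(P,\theta_1)\le5\cdot2^q$. If $i=2$, then $\theta_1$ fits $W$, and hence
\[
N(W_2,\theta)\ge N(W_2,\theta_1)-2\cdot2^q=2\cdot2^q .
\]
It follows that $P\subseteq P_1\cup W_2$. Using $\theta_2\le U_1$ and $P_1\subseteq W_1$, we get
\[
N(P,\theta_2)\le N(P_1,U_1)+N(W_2,\theta_2)\le(5+10)\,2^q+5\cdot2^q .
\]
This proves (iv).

\emph{Line~\ref{ln:lucky}.} Here $U'=U$ and $P$ is empty, so (ii) and (iv) hold. For some $i$ we have $U_2=U_i\ne U_{i-1}$. By (ii) for that subcall, $N(W_i,U_2)-N(W_i,\theta_{i-1})>2\cdot2^{q-1}$. So $W$ contains more than $2^q$ steps with key in $(\theta,U_2]$, which gives (iii).

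\emph{Line~\ref{ln:normal}.} Property (ii) holds because the test on line~\ref{ln:lucky} failed. The interval $P$ is the disjoint union of $P_1$ and $P_2$, and $\theta\le\theta_1\le\theta_2\le U_2\le U_1$. Adding the inequalities (iii) of the two subcalls gives (iii). Adding their inequalities (iv) gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We implement every call so that the agent starts and ends at $a$. Testing whether a threshold fits takes $O(2^q)$ time. The second subcall is made only if $\theta_1$ fits, and then the agent can walk between $a$ and $a_1$ on the $\theta_1$-tour in $O(2^q)$ time. The running time thus satisfies $t_q\le2t_{q-1}+O(2^q)$, so $t_q=O((q+1)2^q)$. Each level stores $O(1)$ words.

Let $q$ be the least integer with $2^q>8n$, and use $8\cdot2^q$ dummy nodes. Call $\textsc{Raise}(q,\theta,\infty,a)$, where $\theta$ is the value of the lowest node of the dummy path and $a$ is the step down into the original root. The padding ensures that the window exists. Let $d(x)$ be the number of original values that are at most $x$. For $x\ge\theta$ we have $N(W,x)=8\cdot2^q+4d(x)$. In particular, (i) gives $d(\theta')=O(n)$.

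Suppose first that $a'$ precedes the step up out of the original root. Then $N(P,\theta')\le1+4d(\theta')$. By (iii), $8d(\theta')+1\ge2^q$, so $d(\theta')\ge n$.

Otherwise $P$ contains every step of the original heap, and (iv) gives $d(U')=O(n)$. In particular $U'\ne\infty$. By (ii), $4d(U')>2\cdot2^q$, so $d(U')\ge n$.

In either case we hold a threshold $x$ with $n\le d(x)=O(n)$. One pass over the values at most $x$ takes $O(n)$ time. Greenwald and Khanna~\cite{GK01} give a deterministic comparison-based algorithm that reads $M$ items once, uses $O(\varepsilon^{-1}\log(\varepsilon M))$ words, and returns an item whose rank is within $\varepsilon M$ of a requested rank. We keep a lower and an upper bound on the answer and use this algorithm, with $\varepsilon=1/8$, to find an approximate median of the values between them. A second pass computes its rank, which eliminates a constant fraction of these values. After $O(\log n)$ passes only $O(1)$ values remain, and we select among them directly.
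\end{proof}

\end{document}
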